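# A parity law for the resistance of the critical Harper model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the transmission $T$ of zero-energy waves through $L$ sites of the critical Harper chain. Numerical work suggested a power law whose exponent depends on the irrational modulation $\alpha$ in an unknown way. We prove that, for every $\alpha$ and $L$, the phase average of $-\ln T$ is comparable to a sum of those partial quotients of $2\alpha$ which follow a convergent with odd numerator. For quadratic irrationals the power law holds with a positive exponent, and $\ln T$ is self-averaging. For almost every modulation the power law fails. Its replacement, valid in measure, is $\langle-\ln T\rangle\sim\mathrm{const}\cdot\ln L\,\ln\ln L$, with an explicit constant.

## I. Introduction

A classical particle diffusing through a sample of length $L$ is transmitted with probability of order $1/L$. A quantum wave packet may also spread diffusively because its spectrum is fractal, and then no kinetic equation predicts the transmission. The standard example is the critical Harper model. At the band center it reads
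$$\phi_{n+1}+\phi_{n-1}+2\cos(2\pi\alpha n+\beta)\,\phi_n=0,\qquad \alpha\notin\mathbb Q.\tag{1.1}$$
Keep the potential on the sites $0\le n<L$ and set it to zero elsewhere. Let $T_L$ be the transmission coefficient, and let $\langle\cdot\rangle$ be the average over $\beta$.

Borgonovi and Guarneri [1] observed a "generalized Ohm's law", $\langle-\ln T_L\rangle\approx\kappa\ln L$. Their exponent was close to 1 for the golden mean, and between 0.38 and 1.35 for other modulations. They left open the arithmetic rule behind this behaviour.

We find that rule, up to absolute constants. Let $\omega=2\,\mathrm{dist}(\alpha,\mathbb Z)=[a_1,a_2,\dots]$ have convergents $p_k/q_k$, with $p_0/q_0=0/1$. The size of $\langle-\ln T_L\rangle$ is that of
$$R(L)=\sum_{q_k\le L,\ p_k\ \mathrm{odd}}\min\left(a_{k+1},\,L/q_k\right).\tag{1.2}$$
A large partial quotient thus contributes in full after an odd numerator, and only a bounded amount after an even one.

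In Sec. II we renormalize the scattering problem exactly. In Sec. III we review earlier work, prove the law (1.2), and compute the asymptotics for typical modulations. Section IV treats the Ohmic exponent and the fluctuations.

## II. Renormalization of the scattering problem

We follow the monodromization method of Buslaev and Fedotov [2]. Exact renormalization formulas were obtained with it for other models in [3,4], and [4] also uses a contour integral of double sine functions. The integral below exploits the known reduction of the zero-energy problem to a first-order recursion [5].

Constants $C$, $O(\cdot)$ and $\asymp$ are absolute unless indicated otherwise. We write $\|X\|$ for the operator norm, $|X|$ for the Hilbert–Schmidt norm, and $\sigma=\mathrm{diag}(1,-1)$. The sign $\doteq$ means equality up to a scalar of modulus one. Note that $\|X^{-1}\|=\|X\|\ge1$ when $|\det X|=1$.

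### A. Transfer matrices

Put $\omega_0=\omega$, $1/\omega_k=a_{k+1}+\omega_{k+1}$, and
$$\ell_k=\omega_0\cdots\omega_{k-1}=(q_k+q_{k-1}\omega_k)^{-1}.$$
Then $\frac12\le q_k\ell_k\le1$ and $\ell_{k+2}<\ell_k/2$.

Let $\epsilon_k\in\{0,1\}$ be the parity of $p_k$. Thus $\epsilon_{-1}=1$, $\epsilon_0=0$ and $\epsilon_{k+1}\equiv a_{k+1}\epsilon_k+\epsilon_{k-1}$. Two consecutive parities never both vanish. At *level* $k$ define
$$A_k(z)=\begin{pmatrix}2\lambda_k\sin\pi z&1\\1&0\end{pmatrix},\qquad \lambda_k=i^{\epsilon_k-1}e^{i\pi(\epsilon_{k-1}-1)\omega_k/2}.$$
Call the level *real* if $\epsilon_{k-1}=1$, so that $\lambda_k\in\{1,-i\}$. This section and Lemmas 1–7 below also allow the initial value $\epsilon_0=1$. The construction can therefore be restarted at any real level.

Let $M_k(m,z)=A_k(z+(m-1)\omega_k)\cdots A_k(z)$, extended to $m\le0$ by inversion. For $\gamma=j+m\omega_k$ in $\Lambda_k=\mathbb Z+\omega_k\mathbb Z$, put $G_k(\gamma,z)=\sigma^jM_k(m,z)$. Since $A_k(z+1)=-\sigma A_k(z)\sigma$,
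$$G_k(\gamma+\gamma',z)\doteq G_k(\gamma',z+\gamma)\,G_k(\gamma,z).\tag{2.1}$$

Multiplying $\phi_n$ by $i^n$ shows that the transfer matrix of the sample is $M=M_0(L,x)$ up to unitary factors, with $\pi x=\beta+\pi/2$. At zero energy $T_L=4/(|M|^2+2)$, so $-\ln T_L=2\ln\|M\|+O(1)$. Hence
$$\langle-\ln T_L\rangle=2d(L)+O(1),\qquad d(L)=\int_0^1\ln\|M_0(L,x)\|\,dx.\tag{2.2}$$

### B. One renormalization step

Let $g(t)=\operatorname{arsinh}(\sin\pi t)$.

**Proposition.** There is an entire matrix $\Psi_k$, depending only on $(\omega_k,\epsilon_{k-1},\epsilon_k)$ and with constant determinant of modulus one, such that
$$\Psi_k(z+\omega_k\gamma)\,G_{k+1}(\gamma,z/\omega_k)\doteq G_k(\omega_k\gamma,z)\,\Psi_k(z),\qquad\gamma\in\Lambda_{k+1}.\tag{2.3}$$
Moreover:

(a) $\ln\|\Psi_k(z)\|\le C/\omega_k$ for $|z|\le11$.

(b) If $\epsilon_k=0$, then $\int_0^1\ln^2\|\Psi_k(t+i\eta)\|\,dt\le C$ for $|\eta|\le2\omega_k$.

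(c) If $\epsilon_k=1$ and $t,\ t+m\omega_k\in[0,1]$, then
$$\ln\|M_k(m,t)\|=\frac1{\omega_k}\left|\int_t^{t+m\omega_k}g\right|+O(1),\qquad 
\ln\|\Psi_k(t)\|=\frac1{\omega_k}\left|\int_{1/2}^tg\right|+O\!\left(\ln\frac2{\omega_k}\right).$$

*Proof.* In this proof write $\omega$ for $\omega_k$, and put $h=(1+\omega)/2$, $h'=(1-\omega)/2$ and $c=(\epsilon_k+\epsilon_{k-1}\omega)/2$. So $c$ is one of $\omega/2$, $1/2$, $h$.

We use the double sine (hyperbolic gamma) function
$$\ln S(t)=\int_0^\infty\left(\frac{\sinh2ty}{2y\sinh\omega y\,\sinh y}-\frac t{\omega y^2}\right)dy,\qquad|\mathrm{Re}\,t|<h.$$
The following properties are proved in [6]. It continues meromorphically, with poles $h+j+l\omega$ ($j,l\ge0$), which are simple for irrational $\omega$. It satisfies $S(t)S(-t)=1$ and
$$\frac{S(t-\omega/2)}{S(t+\omega/2)}=2\cos\pi t,\qquad\frac{S(t-1/2)}{S(t+1/2)}=2\cos\frac{\pi t}\omega.\tag{2.4}$$
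As $\mathrm{Im}\,t\to\pm\infty$, one has $S(t)\sim\exp\left[\pm\frac{i\pi}{2\omega}\left(t^2-\frac{1+\omega^2}{12}\right)\right]$, locally uniformly in $\mathrm{Re}\,t$ and $\omega>0$. From (2.4), $S(1/2)=S(\omega/2)=2^{-1/2}$ and $|\mathrm{Res}_hS|=\sqrt\omega/2\pi$.

Define
$$W(t)=S(\tfrac c2+t)\,S(\tfrac c2-t),\qquad K(z,t)=e^{\frac{i\pi}\omega\left[(t-z)^2-z^2/2\right]},\qquad\psi(z)=\int K(z,t)W(t)\,dt.$$
The contour starts along a vertical ray from $-\rho-i\infty$, crosses the real axis at $0$, and ends along a vertical ray to $\rho+i\infty$, where $\rho>|\mathrm{Re}\,z|$. We have $W(t)\sim e^{\pm i\pi ct/\omega}$ as $\mathrm{Im}\,t\to\pm\infty$, and for $z=\xi+i\eta$,
$$|K(z,t)|=\exp\frac\pi\omega\big[\xi\eta-2(\mathrm{Re}\,t-\xi)(\mathrm{Im}\,t-\eta)\big].\tag{2.5}$$
So $\psi$ is entire and even.

*Step 1: two difference equations.* Note that $\lambda_k=-ie^{i\pi(c-\omega/2)}$. Put $H(t)=K(z,t)W(t)(e^{i\pi\omega/2-2\pi it}+i\lambda_k)$. By (2.4),
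$$\big[K(z+\omega,t)-K(z-\omega,t)-2\lambda_k\sin(\pi z)K(z,t)\big]W(t)=e^{i\pi z}\big[H(t)-H(t+\omega)\big].$$
The last factor of $H$ cancels the pole of $W$ at $h-c/2$. So $H$ is regular on $[0,\omega]$, and the right side integrates to zero. The same computation with the periods $\omega$ and $1$ exchanged gives a second equation:
$$\psi(z+\omega)-\psi(z-\omega)=2\lambda_k\sin(\pi z)\,\psi(z),\qquad\psi(z+1)-\psi(z-1)=2\lambda'\sin(\pi z/\omega)\,\psi(z),\tag{2.6}$$
with $\lambda'=-ie^{i\pi(c-1/2)/\omega}$.

Let $A'$ be the matrix $A_k$ with $\lambda'$ in place of $\lambda_k$, and set
$$\Phi(z)=\begin{pmatrix}\psi(z)&\psi(z-1)\\\psi(z-\omega)&-\psi(z-1-\omega)\end{pmatrix}.$$
By (2.6), $\Phi(z+\omega)=A_k(z)\Phi(z)\sigma$ and $\Phi(z+1)=\sigma\Phi(z)A'(z/\omega)$. Thus $w=\det\Phi$ has periods $1$ and $\omega$, and is constant.

The recursion for $\epsilon_k$ gives $(\lambda'/\lambda_{k+1})^2=(-1)^{a_{k+1}}$. The unitary matrix $U=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)\mathrm{diag}(1,\lambda'/\lambda_{k+1})$ therefore satisfies $U^{-1}A'U\doteq(\sigma^{a_{k+1}}A_{k+1})^{-1}$ and $U^{-1}\sigma U=-\sigma$. Provided $w\ne0$, the matrix $\Psi_k=|w|^{-1/2}\Phi U$ obeys (2.3) for the generators $\gamma=1$ and $\gamma=1/\omega$, hence for all $\gamma$.

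*Step 2: the determinant.* Let $z=\xi+iX$ with $X\to+\infty$, and $t_*=z-c/2$. Choose $\tau<\min(\xi-c/2,\ c/2-h)$ off the poles. Deform the contour so that it rises along $\mathrm{Re}\,t=\tau$, follows the line of slope one through $t_*$ up to $t_*+1+i$, and then rises vertically.

On this contour $We^{-i\pi ct/\omega}$ is bounded, and it tends to 1 at fixed $t-t_*$. By dominated convergence the integral is asymptotic to a Gaussian one, of modulus
$$\sqrt\omega\,e^{\pi(\xi-c)X/\omega}.$$
Among the finitely many poles crossed, $c/2-h$ dominates. Its contribution has modulus
$$\sqrt\omega\,S(c-h)\,e^{\pi(c-2h-\xi)X/\omega}.$$
Now $-w=\psi(iX+h)\psi(iX-h)+\psi(iX+h')\psi(iX-h')$. The modulus of the first product tends to $\omega S(c-h)$. The second is $O_\omega(e^{2\pi[\max(h',h-c)-h]X/\omega})$ and tends to zero. Hence $|w|$ equals $\omega$ or $\sqrt2\,\omega$.

For $\omega\ge1/20$, $\psi$ is uniformly bounded on compact sets, and (a)–(c) follow. Assume now $\omega<1/20$.

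*Step 3: the case $\epsilon_k=0$.* Here $c=\omega/2$. The integral for $\ln S$, the bound $\sinh(\omega y/2)/\sinh\omega y\le\frac12$ and (2.4) give
$$|W(t)|\le W(\mathrm{Re}\,t)\le(2\cos\pi\mathrm{Re}\,t)^{-1/2},\qquad|\mathrm{Re}\,t|\le\tfrac12 .$$
By (2.4) we also have $W(\frac12)\le3W(\frac12-\omega)\le C\omega^{-1/2}$.

Let $\delta=\frac12-|\xi|>0$. Integrate along the segment joining $z\pm\frac\delta2(1+i)$, continued by vertical rays. By (2.5),
$$|\psi(z)|\le C\sqrt\omega\,\delta^{-3/2}e^{C|\eta|/\omega}.\tag{2.7}$$

For $\psi(z+1)$, let the contour cross the real axis at $1/2$, and split $W(t)$ into $iW(t-1)$ and a remainder. The first part contributes exactly $ie^{-i\pi(z+1/2)/\omega}\psi(z)$. By (2.4), $W(t)/W(t-1)=i+O(e^{-2\pi\mathrm{Im}\,t/\omega})$ at $+i\infty$, so the remainder can be integrated along $t=\frac12+iy$. There it is at most $C\omega^{-1/2}\min(1,e^{-2\pi y/\omega})$, while $|K(z+1,t)|\le e^{C|\eta|/\omega}e^{\pi(1+2\xi)y/\omega}$.

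So (2.7) also bounds $\psi(z+1)$ and, by evenness, $\psi(z-1)$. Since $|w|\ge\omega$ and $\ln\delta$ is square integrable, (b) follows.

*Step 4: the case $\epsilon_k=1$.* For real $y$ we have $|W(\frac c2+iy)|^2=S(iy+c)/S(iy-c)$. By (2.4) this equals
$$\left(2\cosh\tfrac{\pi y}\omega\right)^{-1}\ \text{ if }c=\tfrac12,\qquad\left(4\sinh\pi y\,\sinh\tfrac{\pi y}\omega\right)^{-1}\ \text{ if }c=h.$$
Shifting the argument by $-\omega$ multiplies $W$ by $\cos\pi(c-\frac\omega2+iy)/\cos\pi(iy-\frac\omega2)$. This factor is $O(1)$ in the first case and $O(|\tanh\pi y|)$ in the second. In both cases $|W(\frac c2-\omega+iy)|\le Ce^{-\pi c|y|/\omega}$. Integrating along this line gives
$$|\psi(z)|\le Ce^{C|\eta|/\omega},\qquad c-4\omega\le\xi\le c-2\omega.\tag{2.8}$$
By (2.6) and evenness, $\|\Psi_k(t)\|\le C\omega^{-1/2}$ for $|t-\frac12|\le\omega$.

Since $\lambda_k=1+O(\omega)$, in a smooth moving orthonormal frame $A_k(t)$ becomes $(1+O(\omega))\,\mathrm{diag}(e^{g(t)},-e^{-g(t)})$. This preserves the cone $|y_2|\le|y_1|$ wherever $g\ge C\omega$, which excludes only $O(1)$ steps in $[0,1]$. Multiplying the factors gives the first formula of (c). The second follows by propagating $\Psi_k$ from near $1/2$ with (2.3).

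Finally, (a) follows from (2.7) or (2.8) by $O(1/\omega)$ applications of the first equation in (2.6). ∎

### C. Iteration

For $x=x_0\in[0,1)$ define $x_k/\omega_k=\nu_k+x_{k+1}$, with $\nu_k\in\mathbb Z$ and $x_{k+1}\in[0,1)$. Put
$$B_k(x)=\Psi_0(x_0)\sigma^{\nu_0}\cdots\Psi_{k-1}(x_{k-1})\sigma^{\nu_{k-1}},\qquad b_k=\int_0^1\ln\|B_k\|\,dx,\qquad R_k=\sum_{j<k}\epsilon_ja_{j+1}.$$

A *cell* of level $k$ is a maximal interval $I$ on which $\nu_0,\dots,\nu_{k-1}$ are constant. On it $x=\xi_I+\ell_kx_k$ and $B_k(x)=B_I(x_k)$, with $B_I$ entire. By induction there are $q_k$ long cells, of length $\ell_k$, and $q_{k-1}$ short ones, of length $\ell_{k+1}$. No two short cells are adjacent. For uniform $x$, the variable $x_k$ has density
$$\ell_k\left(q_k+q_{k-1}\mathbf 1_{[0,\omega_k)}\right)\in[\tfrac12,2].\tag{2.9}$$
Since $k\le2R_k+1$, parts (a) and (b) give
$$\left(\int_0^1\ln^2\|B_I(x_k+\zeta)\|\,dx\right)^{1/2}\le C(1+R_k),\qquad\zeta\in\{0,2i\},\tag{2.10}$$
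where $I$ is the cell of $x$.

Iterating (2.3) gives, for any cells $I,I'$ of level $k$ and $\gamma\in\Lambda_k$,
$$B_{I'}(z+\gamma)\,G_k(\gamma,z)\doteq G_0(\xi_{I'}-\xi_I+\ell_k\gamma,\ \xi_I+\ell_kz)\,B_I(z).\tag{2.11}$$
Let $x\in I$, let $x'=x+L\omega \bmod 1$ lie in $I'$, and take $\gamma=x'_k-x_k$. Up to a factor $\sigma$ on the left,
$$M_0(L,x+\ell_k\zeta)\doteq B_{I'}(x'_k+\zeta)\,G_k(\gamma,x_k+\zeta)\,B_I(x_k+\zeta)^{-1}.\tag{2.12}$$
Write $\gamma=j_k+m_k\omega_k$. Then $m_0=L$, $m_{k+1}=j_k$ and $|\gamma|<1$. The length of the middle factor therefore satisfies
$$|m_k-(-1)^k\ell_kL|\le4.\tag{2.13}$$

## III. Transport properties

### A. Earlier work and results

Numerical studies after [1] found nearly Ohmic scaling at the band center for the golden mean [7], slower transport after energy averaging [8], and log-periodic oscillations [9]. Nonrigorous renormalization arguments predicted that typical modulations destroy power laws for other critical quantities [10]. The function $g$ appears in the semiclassical tunnelling action at $\alpha=1/2$ [11].

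On the rigorous side, Li and You [12] proved that the phase-averaged mean square displacement is $t^{1+o(1)}$ for almost every $\alpha$. Koch [13] obtained zero-energy scaling limits near a fixed phase, for an associated scalar product at quadratic irrationals and for the matrix product at the golden mean. We know of no earlier proof of the order of $\langle-\ln T_L\rangle$ for any irrational modulation.

**Theorem 1.** There is an absolute constant $C$ such that, for every irrational $\alpha$ and every $L\ge1$,
$$C^{-1}R(L)-C\le\langle-\ln T_L\rangle\le CR(L)+C.$$

In particular, $e^{\langle\ln T_L\rangle}$ lies between two inverse powers of $L$ for large $L$ exactly when $R(L)\asymp_\alpha\ln L$. This includes every $\alpha$ with bounded partial quotients.

**Theorem 2.** For almost every $\alpha$, $\langle-\ln T_L\rangle/\ln L\to\infty$. Moreover, in Lebesgue measure on $\alpha\in(0,1)$,
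$$\frac{\langle-\ln T_L\rangle}{\ln L\,\ln\ln L}\longrightarrow\frac{64J}{\pi^4},\qquad J=\int_0^{\pi/2}t\,\operatorname{arsinh}(\sin t)\,dt.$$

The upper bound in Theorem 1 follows quickly from (2.12). For the lower bound we must exclude cancellations, both between the three factors of (2.12) and within the product $B_k$.

### B. Rigidity and compactness

Fix $\lambda\in\{1,-i\}$ and a step $\theta\in[0,1]$, and put $v(z)=2\lambda\sin\pi z$. At a real level these parameters will be $\lambda_k$ and $\omega_k$. For $\mathrm{Im}\,z>1$ we have $|v|>20$, so the continued fractions
$$r_-(z)=[v(z-\theta);v(z-2\theta),\dots],\qquad r_+(z)=[v(z);v(z+\theta),\dots]$$
converge. They are holomorphic, continuous in $\theta$, and change sign under $z\mapsto z+1$. The vectors $\mathbf u=(1,1/r_-)^T$ and $\mathbf s=(-1/r_+,1)^T$ span the unstable and stable directions. Truncating the fractions gives, for $m>0$,
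$$M_k(m,z)=\mu(z)\left[\mathbf u(z+m\omega_k)\,\big(1,\ 1/r_+(z)\big)+O(2^{-m})\right],\tag{3.1}$$
where $\mu$ is the upper left entry and $|\mu|\ge1$.

Identify a direction $(y_1,y_2)$ with $y_1/y_2$. Let $\Gamma$ be the circle $\lambda\mathbb R\cup\{\infty\}$, written $\Gamma_k$ at a real level. Let $D=\{|z|<5\}$.

**Lemma 1.** Neither of the directions $\mathbf u,\mathbf s$ has a meromorphic continuation to $D$ whose values on $D\cap\mathbb R$ lie on one closed side of $\Gamma$.

*Proof.* Suppose $r=r_\pm$ has one. Since $r(z+1)=-r(z)$, and $r\mapsto-r$ exchanges the two sides, $r$ extends along $\mathbb R$ and maps it into $\Gamma$. By reflection, $r$ is a rational function of $Z=e^{i\pi z}$, with poles at $Z=0$ and $Z=\infty$.

In the recursion defining $r$, a translate of $r$ equals $1/r$ plus an entire function. So $r$ has equally many zeros and poles in $0<|Z|<\infty$, counted with multiplicity. On the sphere it then has more poles than zeros, which is impossible. ∎

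**Lemma 2.** At a real level, let $\Theta_ky=\sigma^{1-\epsilon_k}\bar y$ be the conjugation whose fixed directions form $\Gamma_k$. Then $\Theta_0B_I(t)\doteq B_I(t)\Theta_k$ for real $t$.

*Proof.* We have $\Theta_kA_k(\bar z)\Theta_k=\pm A_k(z)$. The matrix $Q(z)=B_I(z)^{-1}\Theta_0B_I(\bar z)\Theta_k$ is entire with constant determinant. By (2.11) with $I'=I$, it satisfies $Q(z+\gamma)G_k=\pm G_kQ(z)$.

In particular $Q$ is 2-periodic, hence bounded on horizontal lines, and it preserves the directions $\mathbf u$ and $\mathbf s$. Its two eigenvalues are invariant up to sign under the dense group $\Lambda_k$, so they are constant. If they agree, $Q$ is scalar and we are done.

If they differ, the eigendirections continue $\mathbf u$ and $\mathbf s$ to $\mathbb C$ and never coincide. The direction $\Theta_k\mathbf u(\bar z)$ is meromorphic, invariant and periodic. Where it differs from $\mathbf s$, its forward iterates approach $\mathbf u$, so by recurrence it equals $\mathbf u$. It is therefore identically $\mathbf u$ or identically $\mathbf s$. Accordingly $\mathbf u(\mathbb R)$ lies in $\Gamma_k$ or avoids $\Gamma_k$. Both cases contradict Lemma 1. ∎

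Define the *mass* of a cell by $N_I=\int_D\Delta\ln|B_I|\ge0$.

**Lemma 3.** At every level, $\sum_IN_I\le Cq_k$.

*Proof.* Suppose two subharmonic functions differ by at most $H$ on a disc. Integration against a cutoff shows that the mass of one on the concentric disc of half the radius is at most $CH$ plus the mass of the other on the whole disc.

Fix a small $\delta<1/10$. If $\ell_k\ge\delta$, part (a) gives $N_I\le C_\delta$. Otherwise let $j<k$ be maximal with $\ell_k/\ell_j<\delta$. For $I$ inside a cell $I_0$ of level $j$,
$$B_I(z)=(B_{I_0}\Psi_j)\left(t_I+z\ell_k/\ell_j\right)E(z),\qquad t_I\in[0,1).$$
The factor $E$ involves boundedly many levels, all with $\omega_i\ge\delta$, so $\|E\|\le C_\delta$ on $2D$. The discs $t_I+2D\ell_k/\ell_j$ lie in $|z|<2$, and their overlap is bounded by an absolute constant. Applying the comparison twice gives
$$\sum_{I\subset I_0}N_I\le C\,(N_{I_0}+1/\omega_j)+C_\delta\,\#\{I\subset I_0\}.$$
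Sum over $I_0$. The numbers $s_k=\ell_k\sum_IN_I$ satisfy $s_k\le C\delta s_j+C_\delta$, so they are bounded once $C\delta\le1/2$. ∎

When $N_I\le N$, divide $B_I$ by a zero-free holomorphic function whose log-modulus is the least harmonic majorant of $\ln|B_I|$ on $D$. By the Riesz decomposition, the result $\tilde B_I$ satisfies $|\tilde B_I|\le1$ on $D$ and $\max_{|z|\le1}|\tilde B_I|\ge e^{-CN}$. Over all modulations and real levels, these matrices form a normal family.

Let $\tilde B\not\equiv0$ be a limit along a sequence on which $\omega_k,\lambda_k,\lambda_0$ converge. By Hurwitz's theorem, $\det\tilde B$ vanishes everywhere or nowhere. Two properties follow.

**(P1)** Neither $\tilde B\mathbf u$ nor $\tilde B\mathbf s$ vanishes identically. Otherwise the kernel of $\tilde B$ would continue that direction to $D$. By Lemma 2 the kernel lies in $\Gamma$ at real points, contrary to Lemma 1.

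**(P2)** If $\det\tilde B\ne0$, the direction of $\tilde B\mathbf s$ is not constant. Otherwise $\tilde B^{-1}y$ would continue $\mathbf s$ for some fixed $y$. By Lemma 2 its values at real points either all lie in $\Gamma$ or all avoid it, contrary to Lemma 1.

### C. Absence of cancellations

Let $\mathcal D(x,\zeta)\ge0$ be the sum of the log-norms of the three factors in (2.12), minus the log-norm of their product. Let $E_N$ be the set of $x$ for which $N_I,N_{I'}\le N$.

**Lemma 4.** For each $N$ there is an integer $C_N$ such that, at any real level $k$ and for $L\ge C_Nq_k$,
$$\int_{E_N}\mathcal D(x,2i)\,dx\le C_N,\qquad\int_{E_N}\mathcal D(x,0)\,dx\le C_NL/q_k.$$

*Proof.* The set $E_N$ consists of $O(q_k)$ intervals on which $I,I',\gamma$ are fixed. Consider one of them. Inverting (2.12) if necessary, assume $m=m_k>0$. Put
$$F(z)=\tilde B_{I'}(z+\gamma)\,G_k(\gamma,z)\operatorname{adj}\tilde B_I(z),\qquad|z|<4.$$
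Then $\mathcal D\le\ln\|G_k\|-\ln\|F\|$. On $\Omega=\{|z|<4,\ \mathrm{Im}\,z>1\}$, (3.1) gives $\|G_k\|\le C|\mu|$ and
$$|F/\mu|=\|(\tilde B_{I'}\mathbf u)(z+\gamma)\|\;\|(\tilde B_I\mathbf s)(z)\|+O(2^{-m}).\tag{3.2}$$
By (P1) and compactness, for $m$ large in terms of $N$, the maximum of $|F/\mu|$ on $2i+[0,1]$ has a positive lower bound depending only on $N$.

For a nonpositive subharmonic function $f$ on a fixed domain, and fixed compact segments $K_1,K_2$ in it, the Riesz representation and Harnack's inequality give
$$\int_{K_2}f\ge C\max_{K_1}f.\tag{3.3}$$
Take $K_1=2i+[0,1]$. Apply (3.3) to $\ln|F/\mu|-C$ on $\Omega$ with $K_2=K_1$, and to $\ln|F|-Cm$ on $|z|<4$ with $K_2=[0,1]$. Summing over the intervals, with $dx=\ell_k\,dx_k$, proves both bounds. ∎

**Lemma 5.** For every $\varepsilon>0$, every real level $k$ and $L\ge C_\varepsilon q_k$,
$$d(L)\ge2b_k-\varepsilon R_k-C_\varepsilon.$$

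*Proof.* We complexify the phase, as in Herman's method [14]. The function $d(L,y)=\int_0^1\ln\|M_0(L,x+iy)\|\,dx$ is convex and even in $y$, and $d(L,y)-\pi Ly\to0$ as $y\to+\infty$. Hence, for $y\ge0$,
$$\max(d(L),\pi Ly)\le d(L,y)\le d(L)+\pi Ly.\tag{3.4}$$

By Lemma 3, the complement of $E_N$ has measure at most $C/N$. Everywhere $\mathcal D\le2\ln\|B_I\|+2\ln\|B_{I'}\|$. By (2.10), the complement adds at most $e_N=C(1+R_k)/\sqrt N$ to either integral in Lemma 4.

Take $y=2\ell_k$ and $b_k^*=\int_0^1\ln\|B_I(x_k+2i)\|\,dx$. For $L_1=C_Nq_k$, Lemma 4 and (2.12) give
$$2b_k-e_N-O_N(1)\le d(L_1)\le d(L_1,y)\le2b_k^*+O_N(1).$$

For the given $L$, let $\mathcal G$ be the mean log-norm of the middle factor of (2.12) at $\zeta=2i$. By (2.1) and (3.4), $\pi jLy\le d(jL,y)\le j\mathcal G+2b_k^*$ for all $j\ge1$. So $\mathcal G\ge\pi Ly$, and
$$d(L)\ge d(L,y)-\pi Ly\ge2b_k^*-e_N-C_N.$$
Combine the last two displays and take $N$ large. ∎

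The next lemma shows that successive levels contribute almost additively. The use of several well-separated directions is borrowed from random walks on hyperbolic spaces [15].

**Lemma 6.** Let $b_{k,n}=\int_0^1\ln\|B_k^{-1}B_n\|\,dx$. For every $\varepsilon>0$, real $k$ and $n>k$,
$$b_n\ge b_k+(1-\varepsilon)b_{k,n}-C_\varepsilon.$$

*Proof.* Matrices with $|\det|=1$, modulo right unitary factors, form hyperbolic 3-space with the rescaled distance $\varrho(X,Y)=\ln\|X^{-1}Y\|$. The Gromov products $(X|Y)=\frac12[\varrho(X,O)+\varrho(Y,O)-\varrho(X,Y)]$ at any point $O$ satisfy
$$(X|Y)\ge\min\{(X|Z),(Y|Z)\}-C.\tag{3.5}$$

Fix integers $r\ge3$ and $N$, and let $L=C_Nq_k$. Take $O=B_k(x)$, $Z=B_n(x)$ and $P_i=M_0(iL,x)^{-1}$ for $0\le i<r$. By (2.12) and (2.13), up to errors $O_{N,r}(1)$:

- $\varrho(P_i,O)$ has mean $b_k$, and $\varrho(P_i,Z)$ has mean $b_n$;
- for $i<j$, $2(P_i|P_j)$ equals $\mathcal D(x+iL\omega,0)$ for the length $(j-i)L$.

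Call $x$ good if all the points $x+iL\omega$ lie in level-$k$ cells of mass at most $N$. By Lemma 4, $Y=\max_{i<j}(P_i|P_j)$ has integral $O_{N,r}(1)$ over the good set.

By (3.5), at most one $i$ has $(P_i|Z)>Y+C$, and always $(P_i|Z)\le\varrho(O,Z)$. Hence
$$\frac1r\sum_i\big[\varrho(P_i,Z)-\varrho(P_i,O)\big]\ge\left(1-\frac2r\right)\varrho(O,Z)-2Y-C.$$
On the bad set, use instead the trivial lower bound $-\varrho(O,Z)$. By Lemma 3 that set is covered by $Crq_k/N$ cells. Since $\varrho(O,Z)$ depends only on $x_k$, its integral over any one cell is at most $b_{k,n}/q_k$. Therefore
$$b_n-b_k\ge(1-2/r-Cr/N)\,b_{k,n}-O_{N,r}(1).$$
Choose $r$ large, and then $N$ large. ∎

**Lemma 7.** For every $H$ there is $n_0$, independent of the modulation, such that $b_n>H$ at some real level $n\le n_0$.

*Proof.* Suppose there are counterexamples with $n_0\to\infty$. In each, take a real $n\in\{n_0-1,n_0\}$, and put $V(z)=\ln|M_0(L,z)|$ with $L=\pm q_n$. The two signs give translates of the same function. Integration by parts and (2.12) give
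$$\int_{[0,1)\times(0,\infty)}y\,\Delta V=\int_0^1V(x)\,dx\le2H+C.$$
The strips $\ell_k<y<4\ell_k$ have bounded overlap. So for some real $k\le n_0/2$, the strip carries mass at most $C_Hq_k/n_0$ per period. Choose the sign of $L$ so that $m_k>0$. Then $m_k\to\infty$ with $n_0$.

By Markov's inequality, Lemma 3 and $b_k\le H$, some long cell $I$ of level $k$ has these properties:

- $I$, and every cell $I'$ meeting $I+L\omega$, has mass at most $C$;
- $\int_0^1\ln\|B_I\|\le C_H$;
- $V$ has mass at most $C_H/n_0$ on $\xi_I+\ell_k\Omega$.

Fix one such $I'$ and pass to limits $\tilde B,\tilde B',\gamma$. We have $\frac12\ln|\det\tilde B_I|=\ln\|\tilde B_I\|-\ln\|B_I\|$. The second property and (3.3) therefore give $\det\tilde B\ne0$.

On $\Omega$, $\ln|F/\mu|$ differs from $V(\xi_I+\ell_kz)$ by a harmonic function. By (3.2), (P1) and the third property, its limit
$$\ln\|(\tilde B'\mathbf u)(z+\gamma)\|+\ln\|(\tilde B\mathbf s)(z)\|$$
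is harmonic. Both terms are subharmonic, so both are harmonic. A holomorphic vector with harmonic log-norm has constant direction, which contradicts (P2). ∎

### D. Proof of Theorem 1

Apply Lemma 7 to the problem restarted at a real level, and use (2.9) and Lemma 6 with $\varepsilon=1/2$. Every real level is followed, within a bounded number of steps, by a real level where $b$ is larger by at least 1. Lemma 6 also gives $b_n\ge b_k-C$ for real $k<n$. Thus $b_n\ge n/C-C$.

If $k<n$ are consecutive real levels, then $n-k\le2$, and $j=n-1$ is the only index in $[k,n)$ with $\epsilon_j=1$. The density (2.9) at level $j$ is within $O(\omega_j)$ of 1 in $L^1$. So the Proposition gives
$$b_{k,n}=\chi a_n+O(\ln2a_n),\qquad\chi=\int_0^1\left|\int_{1/2}^tg\right|dt=\frac{2J}{\pi^2}.$$
Sum this over consecutive real levels, using Lemma 6 from below and submultiplicativity from above. For real $n$ and every $\varepsilon>0$,
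$$|b_n-\chi R_n|\le\varepsilon R_n+C_\varepsilon n.\tag{3.6}$$
A convex combination of the two lower bounds gives $b_n\ge R_n/C-C$.

Lemma 5 now gives $d(L)\ge R_k/C-C$ for real $k$ and $L\ge Cq_k$. Since $d(jL)\le j\,d(L)$, we may enlarge $L$ by a fixed factor. Hence
$$d(L)\ge R_k/C-C\qquad\text{for all real $k$ with }q_k\le10L.\tag{3.7}$$

Let $j$ be the last index in the sum (1.2); if there is none, the lower bound is trivial. The level $j+1$ is real. If $q_{j+1}\le10L$, then (3.7) suffices, because $R_{j+1}\ge R(L)$.

Suppose $q_{j+1}>10L$. Applying (3.7) at level $j$, or at $j-1$ if $j$ is not real, gives $d(L)\ge R_j/C-C$. This suffices unless $L/q_j$ is large. In that case $\omega_j$ is small, and $|m_j|\omega_j\le1/5$ by (2.13). By part (c), the middle factor of (2.12) at level $j$ has log-norm at least $L/(Cq_j)-C$ whenever $x_j\in[\frac14,\frac34]$. With (2.10) this gives
$$d(L)\ge L/(Cq_j)-CR_j-C.$$
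Since $R(L)\le R_j+L/q_j$, a convex combination of the two bounds proves the lower bound.

For the upper bound, let $q_n\le L<q_{n+1}$. Use (2.10), (2.12) and (2.13) at level $n$ if $\epsilon_n=1$, and at level $n+1$ otherwise. ∎

### E. Proof of Theorem 2

If $\alpha$ is uniform on $(0,1)$, so is $\omega$. We use two classical facts. Lévy's theorem says that $(\ln q_n)/n\to\pi^2/(12\ln2)$ almost surely. Also, the Gauss map extended by the matrix of convergents modulo 2 is ergodic, for the product of Gauss measure and uniform measure on $GL_2(\mathbb Z/2)$ [16].

Since $a_1$ is not integrable, ergodicity gives $R_n/n\to\infty$ almost surely. With Theorem 1 this proves the first assertion.

Put $t_k=q_{k-1}/q_k=[a_k,\dots,a_1]$. It is uniformly approximated by its first few digits, and Gauss measure is invariant under reversal of digit blocks. The ergodic theorem therefore gives, almost surely,
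$$\frac1n\sum_{k<n}\epsilon_k(1+t_k)\to\frac23\int_0^1\frac{(1+t)\,dt}{(1+t)\ln2}=\frac2{3\ln2}.$$

We now use Khinchin's truncation argument. Given $a_1,\dots,a_k$, the event $\omega_k<y$ has probability $(1+t_k)y/(1+t_ky)$. So $\min(a_{k+1},n\ln n)$ has conditional mean $(1+t_k)\ln(n\ln n)+O(1)$ and conditional second moment $O(n\ln n)$.

Truncation changes $R_n$ with probability $O(1/\ln n)$. The martingale part of the truncated sum has variance $O(n^2\ln n)$. Hence
$$\frac{R_n}{n\ln n}\to\frac2{3\ln2}\quad\text{in measure.}$$

Take real levels $n_\pm=(1\pm\varepsilon)\frac{12\ln2}{\pi^2}\ln L+O(1)$. With probability tending to one, $C_\varepsilon q_{n_-}\le L\le q_{n_+}$. Then Lemma 5 and (2.12) give
$$2b_{n_-}-\varepsilon R_{n_-}-C_\varepsilon\le d(L)\le2b_{n_+}+C.$$
Insert (3.6) and let $\varepsilon\to0$. In measure, $2d(L)\sim4\chi\cdot\frac8{\pi^2}\ln L\,\ln\ln L$, which is the claim. ∎

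## IV. The Ohmic exponent and transmission fluctuations

For quadratic modulations the generalized Ohm's law holds, and it describes typical samples as well as the average.

**Theorem 3.** For every quadratic irrational $\alpha$ there is $\kappa(\alpha)\in(0,\infty)$ such that
$$\left\langle\left|\frac{-\ln T_L}{\ln L}-\kappa(\alpha)\right|\right\rangle\to0\qquad(L\to\infty).$$
The exponent depends only on the tail of the sequence $(a_{k+1},\epsilon_k)$, and $\kappa(\alpha)\asymp\lim_nR_n/\ln q_n$ with absolute constants.

*Proof.* The triples $(\omega_k,\epsilon_{k-1},\epsilon_k)$ are eventually periodic. So are the matrices $\Psi_k$, which are therefore uniformly bounded on $[0,1]$. Along multiples of the period, the densities (2.9) converge to a positive density invariant under the period map.

By Kingman's theorem, $\ln\|B_n(x)\|/\ln q_n$ converges almost everywhere and in $L^1$. By (2.12) with $L=1$, the limit is invariant under $x\mapsto x+\omega$, so it is a constant. Call it $\kappa/4$. It depends only on the tail. The bounds $R_n/C-C\le b_n\le C(1+R_n)$ at real levels give its size and its positivity.

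Let $q_{n-1}\le L<q_n$. By (2.12),
$$\ln\|M_0(L,x)\|\le\ln\|B_n(x)\|+\ln\|B_n(x')\|+C.$$
Divided by $\ln L$, the right side tends to $\kappa/2$ in $L^1$. By Lemma 5 the nonnegative difference between the two sides has mean $o(\ln L)$. ∎

So $T_L=L^{-\kappa+o(1)}$ in probability. Since $0\le T_L\le1$, its variance tends to zero. This proves, for quadratic modulations, the absence of universal conductance fluctuations observed in [1].

The theorems also settle three points raised by the table of exponents in [1].

**Noble modulations.** All noble numbers have the same exponent. Write such a number as $(A\varphi+B)/(C\varphi+D)$, with $\varphi$ the golden ratio and an integer matrix of determinant $\pm1$. The stabilizer of $\varphi$ is transitive on the nonzero vectors modulo 2, so we may take $C$ even, and then $A$ is odd. The unimodular matrix $\left(\begin{smallmatrix}A&2B\\C/2&D\end{smallmatrix}\right)$ sends $2\varphi$ to $2\alpha$. It maps all late convergents to convergents and preserves the parity of their numerators.

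**The tail of $\alpha$ does not determine the exponent in general.** Let $a\ge4$ be even.

- For $\alpha=[a,a,a,\dots]$ we have $\omega=[\,\overline{a/2,\,2a}\,]$. The quotients $2a$ follow odd numerators, so $\kappa\asymp a/\ln a$.
- For $\alpha=[1,a,a,\dots]$ we have $\omega=[\,a/2,\overline{1,1,a/2-1}\,]$. The large quotients follow even numerators, so $\kappa\asymp1/\ln a$.

One extra initial digit thus changes the exponent by a factor of order $a$. Exponents can be arbitrarily large and arbitrarily small.

**The modulation $e-2$.** Hurwitz's expansion of $2e$ [17] gives $\omega=6-2e=[1,1,3,2,3,1,2,1,3,4,\dots]$. After the first two digits it consists of the blocks $(3,2j,3,1,2j,1)$, $j\ge1$. The numerators $p_1,p_2,\dots$ repeat the pattern odd, odd, even, and every quotient $2j$ follows an even one. So $R_n\asymp n$ while $\ln q_n\asymp n\ln n$. For large $L$, Theorem 1 gives
$$\langle-\ln T_L\rangle\asymp\frac{\ln L}{\ln\ln L}.$$
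The fitted value 0.75 in [1] is therefore a finite-length effect, and the asymptotic exponent is zero.

## V. Conclusions

At the band center of the critical Harper model, the mean logarithmic resistance is governed by the parity sum (1.2), for every irrational modulation and every length. The generalized Ohm's law holds for quadratic modulations and fails for almost all others. For almost every $\alpha$, wave packets spread diffusively [12], yet $e^{\langle\ln T_L\rangle}$ decays faster than any power of $L$. Fractal diffusion thus differs from classical diffusion even more than [1] suggested.

Our results concern only the Harper model at zero energy. We have not computed $\kappa$, so we do not decide whether the noble exponent equals 1. The log-normal shape of the distribution of $T_L$, and the rate at which its variance decays, also remain unproved.
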